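# A volume bound for the gut number of essential laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the number of guts of an essential lamination in a closed hyperbolic 3-manifold, solid tori included, is at most a universal constant times the volume. The linear rate is best possible.

## 1. Introduction

The complementary regions of an essential lamination in a closed orientable 3-manifold $M$ can be cut along annuli into $I$-bundles and compact pieces called *guts* [GK]. The number of these pieces is the *gut number* of the lamination. Gabai [Ga], building on Brittenham's normal form theorem [Br], proved that if $M$ is atoroidal then the gut number has an upper bound depending only on $M$. See [Li] for recent finiteness results on the guts of pseudo-Anosov flows in a fixed manifold.

Guts are also related to volume. Agol [Ag] bounded the volume of a hyperbolic manifold from below by a multiple of $-\chi$ of the guts of an incompressible surface. The constant was improved in [AST], and Kuessner [Ku] proved such an inequality for tight laminations. These inequalities do not count solid torus guts. Nor can a bound in terms of triangulations of $M$ give a bound in terms of volume, since infinitely many closed hyperbolic manifolds have volume below a fixed number. This leaves the question whether volume alone bounds the gut number. We answer it here, for all essential laminations.

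Let $C$ be the metric completion of a complementary region of $\Lambda$. A properly embedded annulus in $C$ is *essential* if it is $\pi_1$-injective and its spanning arcs cannot be homotoped rel endpoints into $\partial C$. A *gut* is a compact connected submanifold $G\subset C$ such that:

- the frontier of $G$ in $C$ is a possibly empty union of essential annuli, called its *vertical annuli*;
- every compressing disk for $\partial G$ in $G$ meets the cores of these annuli in at least three points;
- $G$ is not a whole complementary region which is an $I$-bundle over a closed surface.

A *system of guts* is a finite family of disjoint guts. The guts of [GK] form such a system.

**Theorem 1.1.** *Let $\Lambda$ be an essential lamination in a closed orientable 3-manifold $M$. Suppose that a system of guts of $\Lambda$ has $g$ members, with $a$ vertical annuli in all.*

*(1) If $M$ has a triangulation with $t$ tetrahedra, then $a\le 12t$ and $g\le 18t$. Here $M$ may be toroidal.*

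*(2) If $M$ is hyperbolic, and the exterior of some link of simple closed geodesics has a triangulation with $t$ tetrahedra, then $a\le 72t$ and $g\le 78t$.*

*(3) There is a universal constant $c$ such that $a$ and $g$ are at most $c\operatorname{vol}(M)$ whenever $M$ is hyperbolic.*

*(4) The linear rate in (3) cannot be improved, even among manifolds of Heegaard genus two.*

We do not put $\Lambda$ in normal form. Instead we assign to each vertical annulus a 1-cochain on the universal cover. Because a gut is not an $I$-bundle, this cochain is not exact. On the other hand, at most six of these cochains fail to be closed on any one triangle. Counting by triangles goes back to Kneser and to Dunwoody [Du], and Lemma 3.1 is close to Step 7 in the proof of the main theorem of [Ag]. The thin part of $M$ is handled by coning, an idea related to the relative presentations of Delzant and Potyagailo [DP]. We refer to [GO] for the basic theory of essential laminations.

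## 2. Guts in the universal cover

After thickening isolated leaves, we may assume that no leaf has a complementary region on both sides. This does not change the regions or the guts. Guts without vertical annuli are set aside until Lemma 4.2.

In Sections 2 and 3 the words *leaf*, *region* and *gut* refer to lifts to the universal cover $\widetilde M$, and regions include their boundary leaves. By [GO], $M$ is irreducible, and the leaves are properly embedded separating planes. Moreover, $\widetilde M$ is covered by relatively compact lamination charts meeting each leaf in at most one plaque. We call these *small balls*. A small ball meets a region in a connected set, and meets at most two of its boundary leaves.

If $\ell$ is a boundary leaf of a region $C$, let $D(\ell)$ be the closed side of $\ell$ not containing $\operatorname{Int}C$. These sets are the components of $\widetilde M-\operatorname{Int}C$.

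A lift of a vertical annulus is a *strip*. Its stabilizer in $\pi_1M$ is infinite cyclic. A strip $\sigma$ separates its region and joins two distinct leaves $\ell_0,\ell_1$, called its *ends*. We order the ends equivariantly, and write $\bar\sigma=\{\ell_0,\sigma,\ell_1\}$. The guts and the strips form locally finite families.

**Lemma 2.1.** *Two distinct strips of a gut $G$ do not have the same pair of ends.*

*Proof.* The intersection of $G$ with a leaf $\ell$ is connected. Indeed, a path in $\ell$ which leaves $G$ through a strip must return through the same strip, and that strip meets $\ell$ in a single line.

Hence two strips with the same ends would give a loop on $\partial G$ crossing each of them once and missing all other strips. This loop is essential in $\partial G$ and trivial in $G$. Project it to $M$ and apply the loop theorem. The boundary of the resulting compressing disk uses each arc of the original loop at most once. It therefore meets the cores of the vertical annuli at most twice, a contradiction. ∎

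The strips cut a region $C$ into pieces, which are the vertices of a dual tree $T$. The pieces meeting a boundary leaf $\ell$ span a subtree $T_\ell$. An edge $\sigma$ lies in $T_\ell$ exactly when $\ell$ is an end of $\sigma$. For $x\in D(\ell)$ put $T_x=T_\ell$. For $x\in \operatorname{Int}C$ let $T_x$ consist of a piece containing $x$.

Let $G\subset C$ be a gut and let $x\notin G$. The *position* of $x$ at $G$ is defined as follows. If $x\in D(\ell)$ and $\ell$ meets $G$, it is the leaf $\ell$. Otherwise it is the strip of $G$ which points toward $T_x$.

Let $U$ be a connected set missing $G$. We will use the following observation.

$(*)$ *If $U$ misses $C$, all its points have the same position. If $U\cap C$ is nonempty and lies in the component of $C-G$ behind a strip $\sigma$, all its points have positions in $\bar\sigma$.*

For the second statement, suppose $U$ meets $D(\ell)$. Then it meets $\ell$ behind $\sigma$, so $\ell$ either lies wholly behind $\sigma$ or is an end of $\sigma$.

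**Lemma 2.2.** *Let $e$ be a compact path in $\widetilde M$. For all but finitely many guts $G$, the path misses $G$, and the positions of its points at $G$ are either all equal or all in $\bar\sigma$ for one strip $\sigma$ of $G$.*

*Proof.* Cover $e$ by small balls $U_1,\dots,U_n$ with connected union, and discard the finitely many guts meeting them. Let $G\subset C$ be any other gut. Each nonempty set $U_i\cap C$ lies behind one strip $\sigma_i$ of $G$. By $(*)$ it suffices to show, for fixed $i$ and $j$, that $\sigma_i\ne\sigma_j$ for only finitely many $G$.

This is true within a single region, since each such $G$ lies on a fixed finite path in $T$. We show that at most two regions need be considered.

Order the regions meeting both $U_i$ and $U_j$ by the transverse coordinate of $U_i$. Suppose $C$ lies between two of them, $C'$ and $C''$. Then $U_i$ meets two distinct boundary leaves $\ell',\ell''$ of $C$, with $C'\subset D(\ell')$ and $C''\subset D(\ell'')$. The ball $U_j$ meets all three regions, so it also meets $\ell'$ and $\ell''$. If $\sigma_i\neq\sigma_j$, both leaves run from behind $\sigma_i$ to behind $\sigma_j$. They are then the ends of both strips, contradicting Lemma 2.1. ∎

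## 3. Centers of triples

Three distinct positions form a *chain* if they are a strip and its two ends, or two strips and a common end. A gut missing three points $x,y,z$ is a *center* of these points if their positions are distinct and do not form a chain.

**Lemma 3.1.** *Any three points have at most two centers.*

*Proof.* Let $C\ne C'$ be regions. They have boundary leaves $\ell$ and $\ell'$, respectively, with $C'\subset D(\ell)$ and $C\subset D(\ell')$. Since $D(\ell)\cup D(\ell')=\widetilde M$, one of these sets contains two of the points. The corresponding region contains no center. Thus all centers lie in one region.

Let $G\ne G'$ be centers. Let $\sigma$ be the strip of $G$ pointing toward $G'$, and $\sigma'$ the strip of $G'$ pointing toward $G$. Suppose that one of our points $w$ has neither position $\sigma$ at $G$ nor position $\sigma'$ at $G'$. Then $T_w$ contains the path from $G$ to $G'$. So its position at both guts is a leaf which is an end of both $\sigma$ and $\sigma'$. We say that $w$ *runs* from $G$ to $G'$.

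At most one point has position $\sigma$ at $G$, and at most one has position $\sigma'$ at $G'$. Hence some point runs. If two points ran, they would occupy both ends of these strips, and the third point would complete a chain at $G$ or at $G'$. Therefore:

$(**)$ *Exactly one point runs. Of the other two, one has position $\sigma$ at $G$, and the other has position $\sigma'$ at $G'$.*

Now suppose there are three centers $G,G',G''$.

CASE 1. *One of them, say $G'$, lies between the others in $T$.*

By $(**)$, the two strips of $G'$ pointing toward $G$ and $G''$ both occur as positions at $G'$. The third position is an end of each. This is a chain, a contradiction.

CASE 2. *None of them lies between the others.*

Each center then has a single strip pointing toward the other two, which we call its inner strip. The point running from $G$ to $G'$ must equal the point running from $G$ to $G''$, as otherwise there would be a chain at $G$. The same holds at $G'$. So one point, say $z$, runs for all three pairs.

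At each center, one of $x,y$ has the inner strip as its position. By $(**)$, different centers select different points. This is impossible for three centers. ∎

Let $\sigma$ be a strip of $G$ with ends $\ell_0,\ell_1$. Put
$$h(\ell_0)=0,\qquad h(\sigma)=\tfrac12,\qquad h(\ell_1)=1,$$
and put $h(\tau)=i$ if $\tau\neq\sigma$ is a strip of $G$ having $\ell_i$ as an end. This is well defined by Lemma 2.1.

For points $x,y\notin G$ with positions $P,Q$, define
$$\theta_\sigma(x,y)=h(Q)-h(P)$$
if $P,Q\in\bar\sigma$, or if one of $P,Q$ is $\sigma$ and the other is a strip sharing an end with $\sigma$. In all other cases put $\theta_\sigma(x,y)=0$. These functions are antisymmetric, and their definition is equivariant under $\pi_1M$. Write
$$\delta\theta_\sigma(x,y,z)=\theta_\sigma(x,y)+\theta_\sigma(y,z)+\theta_\sigma(z,x).$$

**Lemma 3.2.** *(1) Given $x,y$ and a gut missing them, at most two strips $\sigma$ of that gut have $\theta_\sigma(x,y)\ne0$.*

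*(2) Given $x,y,z$, at most six strips $\sigma$, among all guts missing these points, have $\delta\theta_\sigma(x,y,z)\ne0$.*

*Proof.* If $\theta_\sigma(x,y)\neq0$, then $\sigma$ is the position of $x$ or of $y$, or else these two positions are the ends of $\sigma$. With Lemma 2.1 this proves (1). It also shows that each gut contributes at most three strips in (2). By Lemma 3.1, it remains to show that $\delta\theta_\sigma(x,y,z)=0$ when the gut of $\sigma$ is not a center.

If two positions agree, this follows from antisymmetry. For a chain not containing $\sigma$, all three terms vanish, again by Lemma 2.1. For the chain $\ell_0,\sigma,\ell_1$ the sum telescopes. For a chain $\sigma,\ell_i,\tau$ it is $(i-\frac12)+0+(\frac12-i)=0$. ∎

## 4. Linking with a strip, and the proof of Theorem 1.1(1)

From now on either $V=\emptyset$, or $M$ is hyperbolic and $V$ is a tubular neighborhood of a link of simple closed geodesics. Let $X=M-\operatorname{Int}V$ be triangulated with $t$ tetrahedra, and let $\widetilde X$ be its preimage in $\widetilde M$.

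Isotope $\Lambda$ and its guts so that no vertex of $X$ lies in a gut. Evaluating $\theta_\sigma$ on the endpoints of edges makes it a 1-cochain on $\widetilde X$.

**Lemma 4.1.** *For every strip $\sigma$ there is an edge cycle $z$ in $\widetilde X$ with $\theta_\sigma(z)\ne0$.*

*Proof.* Let $G\subset C$ be the gut of $\sigma$, and let $A\cong\mathbb Z$ be the stabilizer of $\sigma$. We will compare $\theta_\sigma$ with the linking number with a line in $G$.

Let $W$ be the set of points whose position at $G$ is $\sigma$. It is obtained from the component of $C-G$ behind $\sigma$ by deleting $\ell_0\cup\ell_1$ and adding $D(\ell)$ for each leaf $\ell$ contained in that component. Thus $W$ is open, and its frontier lies in $\sigma\cup\ell_0\cup\ell_1$. By the Tietze theorem, applied modulo $A$, there is an $A$-invariant continuous function
$$F\colon W\cup\sigma\cup D(\ell_0)\cup D(\ell_1)\to[0,1]$$
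which equals $i$ on $D(\ell_i)$ and $\frac12$ at each vertex of $\widetilde X$ in $W$.

Lift a collar of the vertical annulus to a collar $\sigma\times[0,1]$ in $G$. This is the product of a line and a square. Let $\alpha$ be its central line, chosen to miss the edges of $\widetilde X$. Reduce $F$ modulo 1, and give it the value 0 on the other three sides of the collar. Extend it radially over the collar minus $\alpha$, and by 0 everywhere else. We obtain an $A$-invariant map
$$f\colon\widetilde M-\alpha\to\mathbb R/\mathbb Z$$
which has degree $\pm1$ on a meridian of $\alpha$. Let $\omega(e)\in\mathbb R$ be the change of a lift of $f$ along a path $e$.

*Claim. Modulo $A$, only finitely many edges $e$ have $\omega(e)\ne\theta_\sigma(e)$.*

Suppose first that the conclusion of Lemma 2.2 holds for $e$ and $G$. If the positions along $e$ lie in $\bar\sigma$, then $e$ lies in the domain of $F$, and both numbers equal the change of $F$. Otherwise $e$ misses $W$ and $G$, so $\omega(e)=0$. In that case $\theta_\sigma(e)=0$ as well, by Lemma 2.1.

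Now fix an edge $e_0$. Modulo $A$, its translates $ue_0$, for $u\in\pi_1M$, correspond to the strips $u^{-1}\sigma$. By Lemma 2.2 and the last paragraph, we need only consider strips belonging to finitely many guts. For each of these guts, $e_0$ meets only finitely many of the collars. It also takes only finitely many positions, since it meets only finitely many pieces and boundary leaves of the region. So $\omega(ue_0)=0$ for all but finitely many strips $u^{-1}\sigma$ of this gut. The same is true of $\theta_\sigma(ue_0)$ by Lemma 3.2(1). Since $X$ has finitely many edges, the claim follows.

Give $\widetilde M$ a metric lifted from $M$. There is a constant $R$ such that any 1-cycle in $\widetilde M$ can be homotoped to an edge cycle of $\widetilde X$, moving points a distance at most $R$. To do this, push it out of the lifts of $V$, and then into the 1-skeleton.

Let $Y=\widetilde M/A$. The circle $\alpha/A$ generates $\pi_1Y$. Choose a map $Y\to S^1$ inducing an isomorphism on $\pi_1$, and let $S$ be a regular fiber. Let $N\subset Y$ be a compact submanifold, with boundary transverse to $S$, which contains the $(R+1)$-neighborhood of $\alpha/A$ and of the finitely many edges in the claim.

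The compact surface $S\cap N$ lifts to $\widetilde M$, and the lift has algebraic intersection number $\pm1$ with $\alpha$. Homotope its boundary to an edge cycle $z$ as above. The homotopy misses $\alpha$, and $z$ uses none of the exceptional edges. Hence $\theta_\sigma(z)=\omega(z)=\pm1$. ∎

Guts without vertical annuli are counted by the classical argument of Kneser and Haken; see [He].

**Lemma 4.2.** *At most $6t$ members of the system have no vertical annuli.*

*Proof.* These members are compact complementary regions which are not $I$-bundles. Push their boundaries slightly inward to get a two-sided incompressible surface $S\subset M$. Isotope $S$ to meet $V$ in as few meridian disks as possible.

The manifold $X$ is irreducible and has incompressible boundary, and $S\cap X$ is incompressible. It is also boundary incompressible. Otherwise it would contain a boundary parallel annulus, and $S$ would contain a sphere. So we may assume that $S\cap X$ is normal.

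In each tetrahedron, at most six complementary pieces do not lie between parallel normal disks. A component of $X$ cut along $S$ which contains none of these pieces is an $I$-bundle. It remains an $I$-bundle when the adjacent pieces $D^2\times I$ of $V$ are attached. Thus at most $6t$ components of $M$ cut along $S$ are not $I$-bundles. ∎

**Corollary 4.3.** *If $V=\emptyset$, then $a\le12t$ and $g\le18t$.*

*Proof.* Choose one lift of each of the $2t$ triangles of $M$. Since $\widetilde M$ is simply connected, Lemma 4.1 shows that no $\theta_\sigma$ is a cocycle. Hence each vertical annulus has a lift $\sigma$ with $\delta\theta_\sigma\ne0$ on one of the chosen triangles. Lemma 3.2(2) gives $a\le12t$, and Lemma 4.2 gives $g\le a+6t$. ∎

## 5. Geodesic links, proof of Theorem 1.1(2)

Now let $M$ be hyperbolic. A *tube* is a component of the preimage of $V$. Its stabilizer $Z$ is the infinite cyclic stabilizer of a geodesic. In particular, an element with a nontrivial power in $Z$ lies in $Z$. Also, $uZu^{-1}\cap Z\ne1$ implies $u\in Z$.

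**Lemma 5.1.** *Suppose $\theta_\sigma$ is a cocycle on $\widetilde X$. Then it is nonzero on the meridian of some tube whose stabilizer contains the stabilizer of $\sigma$.*

*Proof.* The meridians of the tubes generate $H_1(\widetilde X)$. By Lemma 4.1, $\theta_\sigma(m)\neq0$ for some meridian $m$, which we represent by an edge loop. Let $Z=\langle\gamma\rangle$ be the stabilizer of its tube, and let $\Delta$ be a singular disk in the tube bounded by $m$.

We use the notation of Lemma 4.1. Suppose $A\cap Z=1$. Then the disks $\gamma^n\Delta$ leave every compact subset of $\widetilde M/A$. For large $n$ they miss $\alpha$ and the exceptional edges. Since $m$ and $\gamma^nm$ are homologous in $\widetilde X$, we get
$$\theta_\sigma(m)=\theta_\sigma(\gamma^nm)=\omega(\gamma^nm)=0,$$
a contradiction. Hence $A\cap Z\neq 1$, and $A\subset Z$. ∎

Fix a tube with stabilizer $Z=\langle\gamma\rangle$. Let $\mathcal S$ be the set of strips whose stabilizers lie in $Z$. Two members of $\mathcal S$ covering the same annulus differ by an element of $Z$, and their stabilizers have finite index in $Z$. So $\mathcal S$ is finite and $Z$-invariant. Let $\mathcal A$ be the set of lifted guts having a strip in $\mathcal S$.

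**Lemma 5.2.** *There is a point $p\in\widetilde M$ with the following property. For every $G\in\mathcal A$, except possibly one $Z$-invariant gut, the orbit $Zp$ misses $G$ and all its points have the same position at $G$.*

*Proof.* Let $\mathcal R$ be the finite set of regions containing members of $\mathcal A$. Take all boundary leaves of members of $\mathcal R$ which separate one member from another. They form a finite $Z$-invariant family, dual to a finite tree. The action on this tree has no inversions, because each of these leaves has a region on exactly one side. So $\gamma$ preserves a component $E$ of the complement of these leaves.

The open set $E$ contains the interior of at most one member of $\mathcal R$, and misses the others. By $(*)$, any $p\in E$ has the required property for the guts in those other regions.

If $E$ does contain the interior of a region $C\in\mathcal R$, then $\gamma$ preserves $C$ and acts on its tree $T$. This action has a finite orbit. It has no inversions, because each strip has a gut on exactly one side. So $\gamma$ preserves a piece of $C$, and we take $p$ in the interior of that piece. The piece itself is the only possible exception. ∎

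**Corollary 5.3.** *We have $a\le72t$ and $g\le78t$.*

*Proof.* Let $n_2$ be the number of triangles of $X$, and $n_1$ the number of edges of $\partial X$. As in Corollary 4.3, at most $6n_2$ vertical annuli have lifts $\sigma$ for which $\theta_\sigma$ is not a cocycle.

To count the others, choose one tube over each component of $V$. For each such tube take $Z$, $\mathcal S$ and $p$ as above. For $\sigma\in\mathcal S$ and an edge $xy$ on the boundary of the tube, put
$$\kappa_\sigma(x,y)=\theta_\sigma(x,y)+\theta_\sigma(p,x)-\theta_\sigma(p,y).$$
If $\sigma$ belongs to the exceptional gut of Lemma 5.2, put $\kappa_\sigma=\theta_\sigma$ instead. These cochains have three properties.

- On the boundary of the tube, $\kappa_\sigma$ differs from $\theta_\sigma$ by a coboundary.
- By Lemma 5.2, $\kappa_{\gamma\sigma}(\gamma x,\gamma y)=\kappa_\sigma(x,y)$.
- By Lemma 3.2, each edge has $\kappa_\sigma\ne0$ for at most $6+2$ strips $\sigma\in\mathcal S$.

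By Lemma 5.1 and the first property, each remaining annulus has a lift $\sigma$ with $\kappa_\sigma\ne0$ on a boundary edge of a chosen tube. By the second property, this edge may be taken from a fixed set of lifts of the $n_1$ edges of $\partial X$. The third property now gives
$$a\le 6n_2+8n_1\le 6\cdot4t+8\cdot6t=72t.$$
Finally $g\le a+6t$ by Lemma 4.2. ∎

## 6. Volume, and the final proof

We use the following theorem in the form proved by Kobayashi and Rieck [KR, Theorem 1.1].

**Theorem 6.1** (Jørgensen–Thurston). *Let $\mu$ be a Margulis constant and let $d>0$. There is a constant $K$ such that, for every complete finite volume hyperbolic 3-manifold $M$, the closed $d$-neighborhood of the $\mu$-thick part of $M$ can be triangulated with at most $K\operatorname{vol}(M)$ tetrahedra.* ∎

The examples for part (4) come from Delman's laminations [De], as described by Brittenham and Wu [BW]. Let $v_3$ be the volume of the regular ideal tetrahedron.

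**Lemma 6.2.** *For each $n\ge3$ there is a closed hyperbolic manifold of Heegaard genus two and volume less than $20v_3n$ which contains an essential lamination with a system of $n-2$ solid torus guts.*

*Proof.* Let $k$ be the 2-bridge knot with expansion $[4,-4,\dots,4,-4]$ of length $2n$, in the notation of [BW]. Its Farey diagram is a row of $2n$ fans, whose apexes lie alternately on the top and bottom paths.

Case 1 of the proof of [BW, Lemma 3.3] gives an allowable path which has a channel in the first two fans and afterward follows the top path. It passes through at least $n-2$ apexes, each with corner number at least four.

By [BW, Theorem 3.1], this path gives a branched surface which is essential after every nontrivial surgery on $k$. Each of these vertices gives its own solid torus in the exterior of the branched surface. The meridian disk of this solid torus meets the cusps as many times as the corner number; see [De] and the proof of [BW, Lemma 3.2]. These solid tori are therefore guts of a fully carried lamination containing the horizontal boundary.

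The knot $k$ is hyperbolic and has a diagram with $2n$ twist regions. Its volume is at most $10v_3(2n-1)$ by the appendix to [La]. Take any hyperbolic surgery on $k$. It has smaller volume [Th], and it has Heegaard genus two because $k$ has tunnel number one. ∎

*Proof of Theorem 1.1.* Corollary 4.3 gives (1), and Corollary 5.3 gives (2).

For (3), fix $\mu$ and $d$, and let $X$ be the submanifold in Theorem 6.1. Its complement is a possibly empty union of tubular neighborhoods of disjoint simple closed geodesics. By (1) and (2), we may take $c=78K$.

In the examples of Lemma 6.2, the ratio $g/\operatorname{vol}(M)$ is at least $(n-2)/(20v_3n)$. Their volumes tend to infinity by (3). This proves (4). ∎

Suppose that a cusp of a hyperbolic manifold lies in a complementary region which fibers over the circle, with fiber a once-punctured ideal polygon. The ideal vertices of the fibers then determine a family of parallel curves on the cusp torus, called the *degeneracy locus*.

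**Corollary 6.3.** *Let $N$ be an orientable cusped hyperbolic 3-manifold of finite volume.*

*(1) Every essential lamination in every closed hyperbolic Dehn filling of $N$ has gut number at most $c\operatorname{vol}(N)$.*

*(2) If $N$ has an essential lamination for which each cusp lies in a region as above, then the degeneracy loci have at most $c\operatorname{vol}(N)$ components in all.*

*Proof.* Hyperbolic Dehn filling decreases volume [Th], so (1) follows from Theorem 1.1(3).

For (2), choose a hyperbolic filling whose slopes meet each degeneracy locus at least three times. The lamination remains essential [GO]. Each filled region contains a solid torus gut, with one vertical annulus for each component of the locus. Now apply the bound on $a$. ∎

**Remark 6.4.** In Theorem 1.1(3) one cannot drop hyperbolicity and replace volume by the Gromov norm. Let $\lambda$ be a geodesic lamination on a closed surface $\Sigma$ of genus $n\ge 2$ whose complementary regions are ideal triangles. Then $\lambda\times S^1$ has $4n-4$ solid torus guts in $\Sigma\times S^1$, which has Gromov norm zero.
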